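\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\T}{\mathbf{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\textbf{A Lee--Yang theorem for the Herman protocol\\ on arbitrary networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Herman's self-stabilizing protocol, tokens perform independent random walks and annihilate in pairs until only one is left. We prove that on every network, with arbitrary transition probabilities and from every initial state, the generating polynomial of the occupied set has no zeros when all variables lie in the right half-plane. Consequently, the number of surplus pairs of tokens at any time is distributed exactly as a sum of independent Bernoulli variables. This determines the tail $\Pb(\T>t)$ of the running time from the mean number of tokens, up to a factor $e/(e-1)$ at every deadline. It also gives central limit theorems and uniformly summable correlations for annihilating random walks on all graphs. The same method shows that the voter model satisfies the Lee--Yang theorem in space and time. For the ring, we prove that no initial state is stochastically slower than three equidistant tokens followed by an explicit independent delay, and we find the law of $\T$ from the fully occupied state. The delay cannot be omitted for strongly biased coins. Whether it can be omitted for the fair coin remains open.
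\end{abstract}

\section{Introduction}

Herman's algorithm \cite{H90} runs on a ring of $N$ processes, an odd number of which hold a token. In each round every token is passed to the next process with probability $p$, and two tokens at the same process cancel. The system has stabilized at the first time $\T$ when a single token remains. The rule makes sense on any network, and the resulting process is the classical system of annihilating random walks.

McIver and Morgan \cite{MM05} conjectured that on the ring three equidistant tokens maximize $\E(\T)$. This was proved by Bruna et al.\ \cite{BGKOW} and by Cs\'oka, M\'esz\'aros and Pongr\'acz \cite{CMP}. Both the expectation and the exponential moments studied in \cite{CMP} are substitutes for the real object of interest, the distribution of $\T$. That paper asks whether the same state maximizes $\Pb(\T>t)$ for every $t$, as it does among three-token states \cite{K12}. It also anticipates a limit law for the fully occupied ring.

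Exact distributional results rely on one-dimensional geometry. Tokens on a ring cannot overtake one another, and this leads to Pfaffian formulas \cite{B88,K11,PTZ}. On $\mathbb{Z}^d$, the density asymptotics and Poisson limits are classical \cite{BG80,A81}. The closest non-asymptotic result beyond one dimension that we know is due to R\'ath and Valesin \cite{RV}. They bound the number of annihilations from above using independent Bernoulli variables, one for each pair of initial tokens. That comparison is one-sided and does not preserve the mean.

We show that there is an exact structure which needs no geometry. On every network the occupied set $X_t$ satisfies
\[
\E\prod_{v\in X_t}z_v\neq0\qquad\text{whenever }\re z_v>0\text{ for all }v.
\]
The motion may be non-reversible and time-dependent, and faults may keep creating tokens. Without faults, it follows that $(|X_t|-1)/2$ has the law of a sum of independent Bernoulli variables. If $\mu_t$ is its mean, then
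\[
1-e^{-\mu_t}\le\Pb(\T>t)\le\mu_t
\]
for all networks, initial states and deadlines. We also obtain normal approximation, a bound on the total correlation of any node with all the others, and the Lee--Yang property of the voter model.

Our model for such a theorem is the work of Borcea, Br\"and\'en and Liggett \cite{BBL}, who proved that symmetric exclusion preserves zero-freeness in the \emph{upper} half-plane. Liggett and Vandenberg-Rodes \cite{LV} extended this to independent walks with immigration and linear death, and observed that it fails for other reaction-diffusion systems. It fails here too, because it implies negative correlations, whereas two tokens that may cancel each other are positively correlated. The appropriate region for annihilation turns out to be the right half-plane, as in the theorems of Lee and Yang \cite{LY} and Lieb and Sokal \cite{LS}. The methods for passing from zeros to probabilistic estimates are known, and we credit them where they are used.

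For the ring, we compute the law of the total lifetime of the tokens from every initial state. This gives a comparison with the three-token state that holds for all deadlines, at the cost of a delay whose mean is less than one eighth of the worst expected running time. We find the limit law anticipated in \cite{CMP}, and show that the extremal question of \cite{CMP} has a negative answer for strongly biased coins. We do not settle that question for the fair coin.

\section{Main results}

\subsection{Basic setup and the cancellation lemma}

Let $V$ be a finite set of nodes. A state is a subset of $V$, the set of nodes holding a token.

\begin{defn}\label{def:protocol}
In the \emph{discrete protocol}, the state $X_{t+1}$ is obtained from $X_t$ in three stages, with all random choices independent.
\begin{enumerate}
\item A token at $v$ moves to $u$ with probability $p_t(v,u)$, where $u=v$ is allowed. It is lost with probability $1-\sum_u p_t(v,u)\ge0$.
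\item For each $e\subseteq V$ with $|e|\in\{1,2\}$, a fault adds a token to every node of $e$ with probability $r_t(e)$.
\item At each node the tokens cancel in pairs.
\end{enumerate}
In the \emph{exponential clock protocol}, the same moves, losses and faults occur one at a time at fixed rates, and cancellation is immediate. A protocol is \emph{parity preserving} if there are no losses and no faults with $|e|=1$. It is \emph{fault-free} if there are no losses and no faults at all.
\end{defn}

Write $K_t=|X_t|$, and let $m_t=\lfloor K_t/2\rfloor$ be the number of surplus pairs. In a fault-free protocol $m_t$ is non-increasing, and $\T$ is the first time it equals $0$. Faults with $|e|=2$ correspond to bit errors in Herman's implementation.

\begin{defn}
Let $\Hp=\{z\in\mathbb{C}\mid\re z>0\}$. A polynomial in the variables $(z_v)_{v\in V}$ is \emph{Hurwitz stable} if it has no zero in $\Hp^V$. A random set $X\subseteq V$ is Hurwitz stable if its generating polynomial $\E\prod_{v\in X}z_v$ is.
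\end{defn}

We often use the fact that
\begin{equation}\label{eq:half}
|1+z|>|1-z|\qquad\text{for }z\in\Hp.
\end{equation}
Every deterministic state is Hurwitz stable, and so is every state with independently occupied nodes. By \eqref{eq:half}, so is a uniformly random set of odd size, whose polynomial is $2^{-|V|}\big(\prod(1+z_v)-\prod(1-z_v)\big)$. We also need Hurwitz's theorem: a locally uniform limit of zero-free holomorphic functions on a domain is either zero-free or identically zero.

\begin{thm}\label{thm:main}
In any discrete or exponential clock protocol, if $X_0$ is Hurwitz stable, then $X_t$ is Hurwitz stable for all $t$.
\end{thm}

For a polynomial $f$, let $[f]$ be the result of reducing every exponent modulo $2$. This is how cancellation acts on generating polynomials. Equivalently, $[f]$ is the multi-affine polynomial that agrees with $f$ on $\{-1,1\}^V$. The next lemma is a relative of Asano's contraction \cite{As}, and operators of this kind are covered by the general theory of \cite{BB}. We give a direct proof.

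\begin{lem}\label{lem:cancel}
If $f$ is Hurwitz stable, then so is $[f]$.
\end{lem}
\begin{proof}
It suffices to reduce the exponents of one variable $z$. Fix the other variables in $\Hp$. We obtain a univariate polynomial $\varphi(z)=c\prod_i(z-\zeta_i)$ with $c\ne0$ and $\re\zeta_i\le0$. Each $\zeta_i$ is at least as close to $-1$ as to $1$, so $|\varphi(-1)|\le|\varphi(1)|$. Moreover, $\varphi(1)\neq0$. The reduced polynomial is
\[
\tfrac12\,\varphi(1)(1+z)+\tfrac12\,\varphi(-1)(1-z).
\]
By \eqref{eq:half}, the first term has strictly larger modulus than the second for $z\in\Hp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the discrete protocol, and let $f_t$ be the generating polynomial of $X_t$. Put
\begin{equation}\label{eq:ell}
\ell_v(z)=\sum_u p_t(v,u)z_u+\Big(1-\sum_u p_t(v,u)\Big).
\end{equation}
Tokens move independently and $f_t$ is multi-affine. Hence after the first stage the numbers of tokens at the nodes have generating polynomial $f_t(\ell(z))$. Including the other two stages, we get
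\[
f_{t+1}=\Big[\,f_t(\ell(z))\prod_e\Big(1-r_t(e)+r_t(e)\prod_{v\in e}z_v\Big)\Big].
\]
Let $z\in\Hp^V$. Each $\ell_v(z)$ is a convex combination of points of $\Hp$, so $f_t(\ell(z))\ne0$ by induction. A product of at most two points of $\Hp$ does not lie in $(-\infty,0]$, so the other factors are non-zero as well. Lemma \ref{lem:cancel} shows that $f_{t+1}$ is Hurwitz stable.

For the exponential clock protocol with generator $\mathcal L$, take the discrete protocol in which each jump, loss and fault has probability $\delta$ times its rate. Its transition matrix is $I+\delta\mathcal L+O(\delta^2)$. Thus its law after $\lfloor t/\delta\rfloor$ rounds converges to that of $X_t$ as $\delta\to0$. The limiting polynomial equals $1$ at $(1,\dots,1)$, so it is Hurwitz stable by Hurwitz's theorem.
\end{proof}

\begin{rem}\label{rem:infinite}
Setting $z_v=1$ outside $B$ shows that $X_t\cap B$ is Hurwitz stable for every $B$. This property passes to weak limits. It therefore holds for finite $B$ in any infinite system that is a local limit of finite ones, such as annihilating random walks on $\mathbb{Z}^d$ from a deterministic or product initial state.
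\end{rem}

\subsection{The number of tokens}

From now on the initial state is assumed to be Hurwitz stable. In particular, it can be any deterministic state.

\begin{thm}\label{thm:independent}
Fix a time $t$.
\begin{enumerate}
\item If the protocol is parity preserving and the parity of $K_0$ is deterministic, then $m_t$ is distributed as a sum of independent Bernoulli variables.
\item For every protocol and every $B\subseteq V$, the count $|X_t\cap B|$ is distributed as a sum of independent variables with values in $\{0,1,2\}$.
\end{enumerate}
If either count has variance $\sigma^2>0$, then its standardized distribution function is within $2/\sigma$ of the standard normal one.
\end{thm}
\begin{proof}
For the first item, put $g(y)=\E(y^{m_t})$. Then $\E(z^{K_t})$ is either $g(z^2)$ or $zg(z^2)$, and it has no zero in $\Hp$ by Theorem \ref{thm:main}. The squares of the points of $\Hp$ fill $\mathbb{C}\setminus(-\infty,0]$. Hence all zeros of $g$ lie in $(-\infty,0]$. As $g(1)=1$, we obtain
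\begin{equation}\label{eq:product}
\E(y^{m_t})=\prod_j(1-\lambda_j+\lambda_jy),\qquad 0<\lambda_j\le1.
\end{equation}

For the second item we use the factorization in \cite{LPRS}. The real polynomial $\E(z^{|X_t\cap B|})$ has no zero in $\Hp$. Up to a positive constant, it is therefore a product of factors $z-\zeta$ with $\zeta\le0$ and factors $z^2-2(\re\zeta)z+|\zeta|^2$ with $\re\zeta\le0$. These have non-negative coefficients. After normalization, each is the generating function of a law on $\{0,1,2\}$.

Every summand $\xi$ satisfies $\E|\xi-\E\xi|^3\le2\Var(\xi)$. The last assertion follows from the Berry--Esseen theorem, whose constant is less than $1$.
\end{proof}

The annihilations themselves are strongly dependent, and the Bernoulli variables do not correspond to particular pairs of tokens. Nevertheless, every inequality for independent trials now applies to $m_t$.

\begin{cor}\label{cor:tail}
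Consider a fault-free protocol on any network, started with an odd number of tokens. Put $\mu_t=\E(m_t)$ and $u_t=\Pb(\T>t)$. For all $t$, all integers $k\ge1$ and all $x>0$, we have
\[
1-e^{-\mu_t}\le u_t\le\mu_t,\qquad
\Pb(K_t\ge2k+1)\le\frac{1}{k!}\Big(\log\frac1{1-u_t}\Big)^k,
\]
\[
\Pb(|m_t-\mu_t|\ge x)\le2\exp\Big(-\frac{x^2}{2\mu_t+2x/3}\Big).
\]
In particular, $(1-1/e)\min(1,\mu_t)\le u_t\le\min(1,\mu_t)$.
\end{cor}
\begin{proof}
By \eqref{eq:product} we have $\mu_t=\sum\lambda_j$ and $1-u_t=\prod(1-\lambda_j)$. This product lies between $1-\mu_t$ and $e^{-\mu_t}$. The union bound over sets of $k$ summands gives $\Pb(m_t\ge k)\le\mu_t^k/k!$, and we have just seen that $\mu_t\le-\log(1-u_t)$. The third estimate is Bernstein's inequality, since $\Var(m_t)\le\mu_t$. Finally, $1-e^{-\mu}\ge(1-1/e)\min(1,\mu)$ by concavity.
\end{proof}

The case $k=2$ shows that the special role of three tokens is not peculiar to the ring. On any network, if a deadline is missed with small probability $u$, then given that it is missed, exactly three tokens remain with probability $1-O(u)$. The implied constant is absolute.

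For a random initial state, the variance in Theorem \ref{thm:independent} can be bounded from below without any information on the network.

\begin{cor}\label{cor:clt}
Consider any sequence of fault-free protocols, observed at arbitrary times.
\begin{enumerate}
\item If $X_0$ is a uniformly random set of odd size, then $\mu_t/4\le\Var(m_t)\le\mu_t$. Hence $m_t$ is asymptotically normal if and only if $\mu_t\to\infty$.
\item If $X_0$ is a uniformly random subset of $V$, then $|X_t\cap B|$ is asymptotically normal for any sequence of sets $B$ with $\E|X_t\cap B|\to\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Draw the moves for every node, whether or not it is occupied, and let $\phi:V\to V$ be their composition up to time $t$. Then $v\in X_t$ if and only if $|X_0\cap\phi^{-1}(v)|$ is odd. We condition on $\phi$.

In the first case let $R=|\phi(V)|$. The parities of the $R$ non-empty fibres are uniformly distributed subject to having an odd sum. If $R\le2$, then $K_t=1$. If $R\ge3$, the parities are fair and pairwise independent, so $K_t$ has conditional mean $R/2$ and conditional variance $R/4$. With $\rho=\E(R\mathbf 1_{R\ge3})$, this gives $2\mu_t+1\le\rho/2+1$ and $\Var(K_t)\ge\rho/4$. Hence $\Var(m_t)\ge\mu_t/4$, and Theorem \ref{thm:independent} gives the rest. For the necessity of $\mu_t\to\infty$, note that integer-valued variables with bounded variance cannot be asymptotically normal.

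In the second case the count is conditionally binomial with parameters $|\phi(V)\cap B|$ and $1/2$. Thus its variance is at least half of its mean, and Theorem \ref{thm:independent} applies again.
\end{proof}

\begin{rem}
The first item of Theorem \ref{thm:independent} is special to annihilation. Suppose that each of three tokens either stays at its own node or jumps to a common fourth node, with equal probabilities. If colliding tokens merge, as in the protocol of Israeli and Jalfon \cite{IJ}, then their number has generating function $z(1+3z+4z^2)/8$. This polynomial has non-real zeros.
\end{rem}

\subsection{The ring}

On the ring, independent variables also describe the running time itself. Let $N=2n+1\ge3$, $0<p<1$ and $D=p(1-p)$. For $1\le k\le n$ put
\[
\varepsilon_k=4D\sin^2\frac{\pi k}{N},
\]
and let $G_1,\dots,G_n$ be independent geometric variables on $\{1,2,\dots\}$ with $\Pb(G_k>t)=(1-\varepsilon_k)^t$.

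\begin{thm}\label{thm:ring}
Consider Herman's discrete protocol with parameters $p,N$.
\begin{enumerate}
\item From every initial state with an odd number of tokens, and for every integer $t\geq0$,
\[
\Pb(\T>t)\le\Pb(G_1+\dots+G_n>t)\le2(1-\varepsilon_1)^t.
\]
\item If $3\mid N$, then from three equidistant tokens $\T$ is distributed as $\sum_{3\nmid k}G_k$.
\item From the fully occupied state, $\T$ is distributed as $\max_kG_k$. Consequently, for fixed $p$ and $x>0$,
\[
\lim_{N\to\infty}\Pb\Big(\T\le\frac{xN^2}{4D}\Big)=\prod_{k=1}^\infty\big(1-e^{-\pi^2k^2x}\big).
\]
\end{enumerate}
\end{thm}

Thus, when $3\mid N$, no state is stochastically slower than three equidistant tokens followed by the independent delay $\sum_{3\mid k}G_k$. The mean of the delay is $(N^2-9)/(216D)$, while that of the three-token running time is $N^2/(27D)$. The rate $1-\varepsilon_1$ in the first item is optimal, being the spectral radius found in \cite{CMP}.

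We compare $\T$ with the total lifetime of the surplus pairs,
\[
\mathbf S=\sum_{t\ge0}m_t\ \ge\ \T.
\]
The mean of $\mathbf S$ is the cubic potential of \cite{FZ,Ha}. We compute its whole distribution.

Call a \emph{lazy step} a variable that equals $1$ and $-1$ with probability $D$ each, and $0$ otherwise. Let $q_s$ be the law of the sum of $s$ independent lazy steps modulo $N$. For $0\le d\le N$ put
\[
F_s(d)=1-\sum_{i=0}^{d-1}\big(q_s(i)+q_s(i+1)\big).
\]
Then $F_s(0)=1$ and $F_s(N-d)=-F_s(d)$. For $0<d<N$ we have $F_0(d)=0$, and summing the recursion for $q_s$ gives
\begin{equation}\label{eq:heat}
F_{s+1}(d)=DF_s(d-1)+(1-2D)F_s(d)+DF_s(d+1).
\end{equation}
In other words, for the lazy walk started at $d$ and absorbed at $0$ and $N$, the number $F_s(d)$ is the probability of being at $0$ at time $s$ minus the probability of being at $N$.

Number the $K=2m+1$ tokens of a state cyclically, and let $g_j$ be the distance from token $j$ to token $j+1$. Put
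\[
M_j=g_{j+1}+g_{j+3}+\dots+g_{j+K-2}.
\]
This is a sum of $m$ gaps, and
\begin{equation}\label{eq:M}
M_j+M_{j+1}=N-g_j.
\end{equation}

\begin{lem}\label{lem:lifetime}
From any state $x$ with an odd number of tokens, $\Pb(\mathbf S\le s)=\sum_jF_s(M_j)$ for all integers $s\ge0$.
\end{lem}
\begin{proof}
Denote the right-hand side by $W_s(x)$. It is defined even if some gaps vanish. If $g_j=0$, then the terms $j$ and $j+1$ cancel by \eqref{eq:M}. Deleting these two tokens leaves every other $M_k$ unchanged. Therefore cancellation does not affect $W_s$.

For one token both sides are $1$. Suppose that $m\ge1$, and note that $m\le M_j\le N-m-1$. If $s<m$, then both sides vanish, since \eqref{eq:heat} gives $F_s(d)=0$ for $s<d<N-s$.

Now let $s\ge m$. The $m$ gaps in $M_j$ involve disjoint pairs of tokens. Thus in one round, before cancellation, $M_j$ changes by a sum of $m$ independent lazy steps. Before each of these steps it lies strictly between $0$ and $N$. Applying \eqref{eq:heat} $m$ times, we find that $W_s(x)=\E\,W_{s-m}(X_1)$. The probabilities $\Pb(\mathbf S\le s)$ satisfy the same recursion, so the lemma follows by induction on $s$.
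\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
The law $q_s$ is symmetric, and $q_s(0)\ge\dots\ge q_s(n)=q_s(n+1)$. Indeed, the differences $q_s(d)-q_s(d+1)$ for $0\le d<n$ obey a linear recursion in $s$ whose coefficients $D$, $1-2D$ and $1-3D$ are non-negative. By Lemma \ref{lem:lifetime} and \eqref{eq:M},
\[
2\,\Pb(\mathbf S\le s)=\sum_j\big(F_s(M_j)-F_s(M_j+g_j)\big)\ge\sum_j2g_jq_s(n)=2Nq_s(n).
\]
Equality holds for the fully occupied state, where $g_j=1$ and $M_j=n$. This state therefore maximizes $\mathbf S$ stochastically. By Fourier inversion, its tail is
\[
1-Nq_s(n)=2\sum_{k=1}^n(-1)^{k+1}\cos\frac{\pi k}N\,(1-\varepsilon_k)^s\le2(1-\varepsilon_1)^s,
\]
because the terms alternate in sign and decrease in modulus.

Next, let $0<z<1$ and define $\kappa>0$ by $z^{-1}=1+4D\sinh^2\kappa$. Solving \eqref{eq:heat} with its boundary values gives
\[
(1-z)\sum_{s\geq0}z^sF_s(d)=\frac{\sinh\big((N-2d)\kappa\big)}{\sinh(N\kappa)}.
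\]
For $K$ equidistant tokens we have $N-2M_j=N/K$, so $\E(z^{\mathbf S})=K\sinh(N\kappa/K)/\sinh(N\kappa)$. On the other hand,
\[
\E(z^{G_k})=\Big(1+\frac{\sinh^2\kappa}{\sin^2(\pi k/N)}\Big)^{-1},\qquad
\frac{\sinh(L\kappa)}{L\sinh\kappa}=\prod_{k=1}^{(L-1)/2}\Big(1+\frac{\sinh^2\kappa}{\sin^2(\pi k/L)}\Big)
\]
for every odd $L$. With $L=N$, we see that $\mathbf S$ is distributed as $\sum_kG_k$ for the fully occupied state. As $\T\le\mathbf S$, this proves the first item. With $L=N$ and $L=N/3$, we obtain the second item, since $\T=\mathbf S$ for three tokens.

For the third item we use Balding's formula, in the form proved in \cite[Proposition 3]{K11}. For tokens at positions $x_1<\dots<x_K$, it says that $\Pb(\T\le t)$ is the Pfaffian of
\[
\begin{pmatrix}C&\mathbf 1\\-\mathbf 1^{\top}&0\end{pmatrix},
\]
where $C$ is antisymmetric and $C_{ij}=F_t(x_j-x_i)$ for $i<j$. In the fully occupied state $C$ is circulant and $C\mathbf 1=0$. Hence $\Pb(\T\le t)^2=N\prod_{k=1}^{n}c_t(k)^2$, where
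\[
c_t(k)=\sum_{d=1}^{N-1}F_t(d)\sin\frac{2\pi kd}N.
\]
Put $F_\infty(d)=1-2d/N$, and define $c_\infty(k)$ accordingly. The difference $F_\infty-F_t$ solves \eqref{eq:heat} with zero boundary values. The sine is an eigenvector of this symmetric recursion, with eigenvalue $1-\varepsilon_k$. Since $c_0(k)=0$, we get $c_t(k)=\big(1-(1-\varepsilon_k)^t\big)c_\infty(k)$. As $\Pb(\T\le t)\to1$, it follows that
\[
\Pb(\T\le t)=\prod_{k=1}^n\big(1-(1-\varepsilon_k)^t\big).
\]
We may pass to the limit factor by factor, because $\varepsilon_k\ge16Dk^2/N^2$.
\end{proof}

\section{More general estimates}

We return to arbitrary networks. Theorem \ref{thm:main} controls the positions of the tokens as well as their number. Correlations may have either sign, but their total size is bounded uniformly in the network, the initial state and the time. The following argument adapts the Schwarz lemma method of \cite{AASV}.

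\begin{thm}\label{thm:corr}
Let $\eta_v$ be the indicator of $v\in X_t$ in any protocol. Then for every node $v$,
\[
\sum_{u\ne v}|\Cov(\eta_u,\eta_v)|\le\Var(\eta_v).
\]
Moreover, if $H=\sum a_v\eta_v$ with real coefficients not all zero, then for $x>0$,
\[
\Pb(|H-\E H|\ge x)\le2\exp\Big(-x^2\Big/\sum a_v^2\Big).
\]
\end{thm}
\begin{proof}
We only use that the generating polynomial $f$ is Hurwitz stable. We may assume that $\Var(\eta_v)>0$. Write $f=f_0+z_vf_1$, where $f_0$ and $f_1$ do not involve $z_v$. Letting $z_v\to0$ shows that $f_0$ is Hurwitz stable. The quotient $Q=f_1/f_0$ has non-negative real part when its variables lie in $\Hp$, as otherwise $z_v=-1/Q\in\Hp$ would give a zero of $f$. Also,
\[
\frac{\partial\log Q}{\partial z_u}(\mathbf 1)=\E(\eta_u\mid\eta_v=1)-\E(\eta_u\mid\eta_v=0)=\frac{\Cov(\eta_u,\eta_v)}{\Var(\eta_v)}.
\]
Let $s_u\in\{-1,1\}$ be the sign of this number, and substitute $z_u=(1+s_u\zeta)/(1-s_u\zeta)$ into $Q/Q(\mathbf 1)$. We obtain a holomorphic function $\psi$ on the unit disc with $\re\psi\ge0$ and $\psi(0)=1$. The Schwarz lemma gives $|\psi'(0)|\le2$. Since $\psi'(0)=2\sum_{u\neq v}|\Cov(\eta_u,\eta_v)|/\Var(\eta_v)$, the first assertion follows.

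Using $|a_ua_v|\le(a_u^2+a_v^2)/2$, we deduce that $\Var(H)\le2\sum a_v^2\Var(\eta_v)\le\frac12\sum a_v^2$. Tilting the law by $e^{\theta H}$ multiplies each variable of $f$ by a positive number, and so preserves Hurwitz stability. Hence the same bound holds for the second derivative of $\log\E(e^{\theta H})$ at every real $\theta$. Chernoff's bound finishes the proof.
\end{proof}

The first bound is attained by a single token at a random position.

Annihilating walks are dual to the \emph{voter model}. There each node holds an opinion $\sigma_t(v)\in\{-1,1\}$. In round $t$, independently for all $v$, node $v$ copies the opinion of $u$ with probability $p_t(v,u)$, where $\sum_up_t(v,u)=1$. The usual continuous-time model is obtained by copying at fixed rates. No Gibbs description of the process is needed for the following theorem.

\begin{thm}\label{thm:voter}
Consider the voter model on any finite network, in discrete or continuous time. Suppose that the initial opinions are independent with non-negative means. Then for every finite set $\Lambda$ of pairs $(t,v)$,
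\[
\E\exp\Big(\sum_{(t,v)\in\Lambda}h_{t,v}\,\sigma_t(v)\Big)\ne0\qquad\text{whenever all }h_{t,v}\in\Hp.
\]
\end{thm}
\begin{proof}
Suppose that time is discrete. For $h\in\Hp$, the polynomial
\[
b_h(z)=\tfrac12e^h(1+z)+\tfrac12e^{-h}(1-z)
\]
is Hurwitz stable by \eqref{eq:half}, and $b_h(\sigma)=e^{h\sigma}$ for $\sigma=\pm1$. Let $\Psi_t$ be the multi-affine polynomial whose value at $\sigma\in\{-1,1\}^V$ is the expectation of $\exp\big(\sum_{s\ge t}h_{s,v}\sigma_s(v)\big)$ for the process started from $\sigma$ at time $t$. Here the sum is over $(s,v)\in\Lambda$, so $\Psi_t=1$ for large $t$.

Given $\sigma_t=\sigma$, the next opinions are independent, with means $\ell_v(\sigma)$ as in \eqref{eq:ell}. Therefore
\[
\Psi_t=\Big[\,\Psi_{t+1}(\ell(z))\prod_{v:\,(t,v)\in\Lambda}b_{h_{t,v}}(z_v)\Big].
\]
By Lemma \ref{lem:cancel} and backward induction, $\Psi_0$ is Hurwitz stable. The expectation in the theorem is the value of $\Psi_0$ at the vector of initial means. Thus it is non-zero if all these means are positive.

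Zero means and continuous time are obtained by taking limits. Hurwitz's theorem applies in the variables $h\in\Hp^\Lambda$, and the limit is not identically zero because it is positive for real $h$.
\end{proof}

Newman's inequalities for ferromagnets \cite{N75} now carry over to the voter model. Let the initial opinions be independent and fair, and let
\[
H=\sum_{(t,v)\in\Lambda}a_{t,v}\sigma_t(v),\qquad a_{t,v}>0,
\]
where $\Lambda\neq\emptyset$. Examples include the magnetization and occupation times over a finite set of instants. Let $w_u$ be the total weight of the pairs $(t,v)$ whose opinion is inherited from the initial opinion of $u$, and put $c_k=\E\sum_uw_u^k$. Thus $c_k$ is the weighted probability that $k$ backward lineages have all merged, and $\Var(H)=c_2$.

\begin{cor}\label{cor:voter}
We have $\E(e^{\theta H})\le e^{c_2\theta^2/2}$ for all real $\theta$. Along any sequence of networks and weights, $H/\sqrt{c_2}$ converges to the standard normal law if and only if $\E(H^4)/c_2^2\to3$. This holds whenever $c_4=o(c_2^2)$.
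\end{cor}
\begin{proof}
The function $\E(e^{zH})$ is even and of exponential type. By Theorem \ref{thm:voter}, its zeros are purely imaginary. Hadamard's theorem gives $\E(e^{zH})=\prod_j(1+\beta_jz^2)$ with $\beta_j>0$. Comparing coefficients,
\[
c_2=2\sum\beta_j,\qquad 3c_2^2-\E(H^4)=12\sum\beta_j^2.
\]
The first assertion follows from $1+x\le e^x$.

Normalize so that $c_2=1$. If $\sum\beta_j^2\to0$, then $\prod(1-\beta_j\theta^2)\to e^{-\theta^2/2}$, which gives convergence to the normal law. Conversely, the first assertion makes $H^4$ uniformly integrable, so convergence in law implies $\E(H^4)\to3$.

Finally, $H=\sum_uw_u\sigma_0(u)$, where the signs are independent of the weights. Hence $\E(H^4)=3\E\big((\sum w_u^2)^2\big)-2c_4\ge3c_2^2-2c_4$. Together with $\E(H^4)\le3c_2^2$, this proves the last assertion.
\end{proof}

As an application, let $\mathbf C$ be the time for merging tokens, one on each node, to become a single token under a time-homogeneous rule. Let $c>0$ be the probability that two walks, started independently from a distribution $\nu$, meet by time $t$. For $H=\sum\nu(v)\sigma_t(v)$ we have $c_2=c$, and $|H|=1$ if all lineages have merged. Corollary \ref{cor:voter} therefore gives, on every network,
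\[
\Pb(\mathbf C\le t)\le2e^{-1/(2c)}.
\]

\section{Closing remarks and open problems}

It is natural to ask whether the delay in Theorem \ref{thm:ring} can be removed, so that the three-token state is stochastically the slowest. This cannot be done for all values of $p$.

\begin{prop}
Let $N\ge5$ be odd and $t=\lfloor N/3\rfloor$. If $p$ is small enough, then $\Pb(\T>t)$ is strictly larger for the fully occupied state than for any three-token state.
\end{prop}
\begin{proof}
Every three-token state has a gap of length at most $t$. This gap shrinks in each round with probability $D$, so $\Pb(\T\le t)\ge D^t$. For the fully occupied state, Theorem \ref{thm:ring} gives $\Pb(\T\le t)\le\prod_kt\varepsilon_k\le(4Dt)^n$. Since $n>t$, the latter is smaller when $D$ is close to $0$.
\end{proof}

For $N=5$ and $t=1$, the probabilities of having stabilized are $5D^2$ for the fully occupied state and $D$ for the gaps $(1,2,2)$. Thus the failure already occurs for $D<1/5$. We expect that three tokens are extremal at every deadline for the fair coin and for Brownian tokens, but we have no proof. The proposition shows that any proof must use a quantitative property of the motion.

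On general networks, Theorem \ref{thm:independent} reduces the central limit theorem to the divergence of the variance. Corollary \ref{cor:clt} verifies this for random initial states, and it would be useful to have an equally general criterion for deterministic ones. It would also be interesting to find a probabilistic meaning for the parameters $\lambda_j$ in \eqref{eq:product}.

\end{document}
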